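\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Simpler Linear-Space Data Structure for Dynamic Range Mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We want to maintain an array of $n$ elements under replacements, insertions and deletions, so that a most frequent element of any subrange can be found quickly. El-Zein, He, Munro and Sandlund showed that $O(n^{2/3})$ deterministic worst-case time per operation is possible in $O(n)$ space. We give a simpler, self-contained proof of their theorem. Our data structure keeps a frozen snapshot of the array and a log of the recent updates, and a query reads the log backwards to move its range into the snapshot. Because the snapshot is never edited, we need no dynamic arrays of occurrences and no splitting or merging of segments. Insertions and deletions, which require a separate construction in the original proof, need no additional machinery.
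\end{abstract}

\section{Introduction}

A mode of a sequence is a value that occurs in it at least as often as any other. In the dynamic range mode problem we store an array $A$ that changes over time, and a query asks for a mode of a given contiguous part of $A$. Sums and minima of a range can be assembled from the answers for its two halves. Modes cannot, and all known solutions spend polynomial time per operation. Table~\ref{tab:known} lists the main upper bounds.

\begin{table}[ht]
\centering
\small
\begin{tabular}{|c|c|c|c|}
\hline
Query Time & Update Time & Space & Citation\\
\hline
$O(n^{3/4}\log n/\log\log n)$ & $O(n^{3/4}\log\log n)$ $^*$ & $O(n)$ & \cite{C14}\\
$O(n^{2/3}\log n/\log\log n)$ & $O(n^{2/3}\log n/\log\log n)$ $^*$ & $O(n^{4/3})$ & \cite{C14}\\
$\tilde O(n^{0.655994})$ & $\tilde O(n^{0.655994})$ & $\tilde O(n^{1.327997})$ & \cite{SX20}\\
$O(n^{0.6524})$ & $O(n^{0.6524})$ & $O(n^{1.3262})$ & \cite{GPVX21}\\
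$O(n^{2/3})$ & $O(n^{2/3})$ & $O(n)$ & \cite{EHMS18}; reproved here\\
\hline
\end{tabular}
\caption{Upper bounds for dynamic range mode. Starred bounds are amortized and expected, and cover replacements only.}
\label{tab:known}
\end{table}

\subsection{Our Results}

We give a new proof of the main theorem of El-Zein, He, Munro and Sandlund.

\begin{theorem}[El-Zein et al.~\cite{EHMS18}]
\label{thm:main}
There is a deterministic data structure that maintains an array under replacement, insertion and deletion of an element at any index, and that reports a mode of any nonempty range together with its frequency. With $n$ the current length of the array, it occupies $O(n)$ words and performs each operation in $O(n^{2/3})$ worst-case time. It can be initialized in $O(n^{4/3})$ time.
\end{theorem}

The proof in \cite{EHMS18} cuts the array into segments and keeps every part of the structure synchronized with the changing array. Occurrence lists are stored in tiered vectors \cite{GK99}, extended with a rank operation. Values move back and forth between a frequent and an infrequent class. To allow insertions and deletions, segments are padded, split and merged. Since any segment may be the next to overflow, the worst-case bound requires a background construction for each segment, coordinated with those of the other segments, in addition to global rebuilding.

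We keep only the global rebuilding, and run it on a fixed schedule, once every $\Theta(n^{2/3})$ updates. Three observations make this enough.
\begin{enumerate}
\item A query has time to read every update made since the last rebuild. It can therefore be translated into a query on a snapshot of the array, whose segments and occurrence lists never change.
\item Only $O(n^{2/3})$ values are touched between rebuilds, so all of them can be treated as frequent. The remaining values are exactly where the snapshot says they are.
\item If the counters for these remaining values are indexed by the segment in which a sequence of occurrences \emph{starts}, then one scan of the counters names a segment containing the best such value. That segment is then processed by the loop that already handles the two ends of the range.
\end{enumerate}
The resulting update algorithm has three steps, and the only tools needed are plain arrays and balanced search trees. The least frequent and $k$-frequency queries also studied in \cite{EHMS18} are separate results, which we do not treat.

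Section~\ref{sec:previous} reviews earlier work and identifies the ideas that we borrow, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:setup} sets up a structure that survives $O(n^{2/3})$ updates. Its query and update algorithms are given in Sections~\ref{sec:query} and~\ref{sec:update}. Section~\ref{sec:rebuild} removes the limit on the number of updates and proves Theorem~\ref{thm:main}.

\section{Previous Work}
\label{sec:previous}

\subsection{Static Range Mode Query}

Krizanc, Morin and Smid \cite{KMS05} introduced the problem, together with the division of a query range into a precomputed core and a short fringe. Chan, Durocher, Larsen, Morrison and Wilkinson \cite{C14} reached $O(\sqrt{n/\log n})$ query time in linear space. They examine the fringe with a constant-time test of whether an element beats the best frequency seen so far. That test is our Lemma~\ref{lem:test}, and we use it as they do.

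\subsection{Dynamic Range Mode}

The first dynamic solutions are also in \cite{C14}. El-Zein et al.\ \cite{EHMS18} obtained Theorem~\ref{thm:main} by recording, for each span of segments, how many infrequent values have each frequency, without recording which values these are. Our table $T$ is a variant of this idea. The segment size, the frequency threshold and the prefix counts for frequent values are theirs as well. Obata \cite{Oba21} enumerates all modes of a range, and handles insertions by shifting elements between neighboring segments, at the price of a logarithmic factor in time and superlinear space. Recent work still treats the structure of \cite{EHMS18} as the best combinatorial solution \cite{ZBC26}.

Sandlund and Xu \cite{SX20}, followed by Gu, Polak, Vassilevska Williams and Xu \cite{GPVX21}, lowered the exponent using fast matrix multiplication and superlinear space. From \cite{SX20} we take the plan of rebuilding a static structure periodically, excluding the recently modified values from it, and counting those values separately. That paper also finds witnesses by using counters to select a bucket and then scanning it.

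Two general techniques are borrowed too. Background rebuilding is classical \cite{Ove83}, and the form with two alternating copies appears, for example, in \cite{DP05}. Adjusting positions across a log of edits is familiar from collaborative text editing \cite{EG89}. Our contribution is to combine these ingredients so that the rest of the machinery of \cite{EHMS18} can be dropped with no loss in time or space.

\subsection{Lower Bounds}

Jin and Xu \cite{JX22} proved that, under the combinatorial 4-Clique hypothesis, no combinatorial data structure with polynomial preprocessing time supports both queries and updates in $O(n^{2/3-\varepsilon})$ time for a constant $\varepsilon>0$.

\section{Preliminaries}
\label{sec:prelim}

As in \cite{EHMS18}, we call the values stored in the array \emph{colors}. The \emph{frequency} of a color in a range is the number of times it occurs there. Indices start at zero. We write $A[l,r)$ for the entries with indices $l\le i<r$, ignoring any indices past the end of the array.

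An \emph{update} at index $p$ is either an insertion, after which the new element is $A[p]$, or a deletion of $A[p]$. A replacement is carried out as a deletion followed by an insertion.

We work on a word RAM in which a word holds a color or an index. Colors are only compared with one another. For the empty array, bounds in terms of $n$ are read as $O(1)$. We use balanced binary search trees in two textbook ways \cite{CLRS}: as dictionaries, and, with subtree sizes, as sequences with access, insertion and deletion by index. In both cases the space is linear, each operation takes logarithmic worst-case time, and the contents can be listed in linear time.

\section{Data Structure Setup}
\label{sec:setup}

Let the \emph{snapshot} $X$ be the contents of $A$ at the moment the structure is built. Let $m$ be its length, and set
\[
t=\lfloor m^{1/3}\rfloor+1,\qquad\text{so that } m<t^3 .
\]
Until Section~\ref{sec:rebuild}, we assume that the structure receives at most $10t^2$ updates. For $0\le a<t$, \emph{segment} $a$ consists of the indices of $X$ in $[at^2,(a+1)t^2)$. The \emph{prefix counts} of a color $c$ are
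\[
P_c[b]=\text{the frequency of $c$ in } X[0,bt^2),\qquad 0\le b\le t.
\]

A color is \emph{marked} if it occurs more than $t$ times in $X$, or if an element of that color has been inserted or deleted since the snapshot was taken. There are at most $m/t+10t^2<11t^2$ marked colors. An index $i$ of $X$ is called marked or unmarked according to its color $X[i]$.

We store the following.
\begin{enumerate}
\item The snapshot $X$; for each color $c$, the increasing array $D_c$ of the indices at which $c$ occurs in $X$; and an array $E$ with $D_{X[i]}[E[i]]=i$. None of these ever changes.
\item A list of the marked colors, with the array $P_c$ for each of them.
\item A table $T$, indexed by $0\le a<b\le t$ and $1\le k\le t$, where
\[
T[a,b,k]=\bigl|\{\text{unmarked $i$ in segment $a$} : X[i]\text{ has frequency $k$ in }X[i,bt^2)\}\bigr|.
\]
\item A \emph{log} of the updates since the snapshot. An entry $(p,c,\sigma)$ gives the index of an update, the color inserted or deleted, and a sign: $\sigma=1$ for an insertion and $\sigma=-1$ for a deletion.
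\end{enumerate}
Each color encountered has a record, kept in a dictionary, that holds its mark, its arrays and a scratch counter $\delta_c$. Entries of $X$ and of the log point directly to these records. We also keep the current array $A$ in a balanced tree. This tree serves only to tell us the color of a deleted element and to supply the next snapshot.

\begin{lemma}
\label{lem:space}
The structure occupies $O(t^3)$ space.
\end{lemma}

\begin{proof}
The table has at most $t^3$ entries, and there are $O(t^2)$ stored arrays $P_c$, each of length $t+1$. Everything else has size $O(m+t^2)$.
\end{proof}

\begin{lemma}
\label{lem:tally}
Suppose color $c$ occurs $s$ times in $X$. Then $P_c$ can be computed in $O(s+t)$ time. If $s\le t$, the contribution of $c$ to $T$ can then be added or subtracted in $O(st)$ time.
\end{lemma}

\begin{proof}
Merging $D_c$ with the multiples of $t^2$ gives $P_c$. Let $i=D_c[j]$ lie in segment $a$, and let $b>a$. Of the $P_c[b]$ occurrences of $c$ before index $bt^2$, exactly $j$ precede $i$. So $i$ contributes one unit to $T[a,b,P_c[b]-j]$, where $1\le P_c[b]-j\le s\le t$. We loop over the at most $st$ pairs $(j,b)$.
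\end{proof}

\begin{lemma}
\label{lem:build}
The structure can be built in $O(t^4)$ time.
\end{lemma}

\begin{proof}
The two trees and the arrays of item~1 take $O(m\log m)$ time to build, and setting $T$ to zero takes $O(t^3)$. We then apply Lemma~\ref{lem:tally} to each color of $X$. If the color occurs $s>t$ times, we mark it and store its prefix counts. Otherwise we add its contribution to $T$. Since $s\ge1$, either case costs $O(st)$, and the sum over all colors is $O(mt)=O(t^4)$.
\end{proof}

\begin{lemma}[Chan et al.~\cite{C14}]
\label{lem:test}
Given $0\le l\le i<r\le m$ and $f\ge0$, we can decide in constant time whether color $X[i]$ occurs more than $f$ times in $X[i,r)$, and likewise in $X[l,i+1)$.
\end{lemma}

\begin{proof}
Let $c=X[i]$. The first condition holds exactly when $D_c[E[i]+f]$ exists and is less than $r$. The second holds exactly when $D_c[E[i]-f]$ exists and is at least $l$.
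\end{proof}

\section{Range Mode Query}
\label{sec:query}

We first move the query range from the current array to the snapshot.

\begin{lemma}
\label{lem:rewind}
Given a range $A[x,y)$, in $O(t^2)$ time we can find a possibly empty range $X[l,r)$ and set the counters $\delta_c$ of the marked colors so that the following holds. Every unmarked color has the same frequency in the two ranges, and the frequency of a marked color $c$ in $A[x,y)$ is its frequency in $X[l,r)$ plus $\delta_c$.
\end{lemma}

\begin{proof}
Start with $(l,r)=(x,y)$ and $\delta_c=0$ for every marked $c$. Read the log from newest to oldest, and for each entry $(p,c,\sigma)$ apply the one rule that fits:
\begin{itemize}
\item if $p<l$, subtract $\sigma$ from both $l$ and $r$;
\item if $l\le p<r$, subtract $\sigma$ from $r$ and add $\sigma$ to $\delta_c$;
\item if $r\le p$, do nothing.
\end{itemize}
Each step turns a range of the array just after the update into a range of the array just before it. In the first and third cases the two ranges have identical contents. In the second, the later range arises from the earlier one by inserting ($\sigma=1$) or deleting ($\sigma=-1$) one element of color $c$. This color is marked, and $\delta_c$ records the difference. When the log is exhausted, $[l,r)$ is a range of $X$ with the stated properties.
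\end{proof}

Given $[l,r)$, put $L=\lceil l/t^2\rceil$ and $R=\max(L,\lfloor r/t^2\rfloor)$, so that $0\le L\le R\le t$. The \emph{core} $[Lt^2,Rt^2)$ is the possibly empty union of segments $L,\dots,R-1$, and is contained in $[l,r)$. The \emph{fringe} $F$ is the rest of $[l,r)$. It consists of a prefix and a suffix of $[l,r)$, each with fewer than $t^2$ indices.

\begin{algorithm}[H]
\caption{Range Mode Query in $A[x,y)$}
\label{alg:query}
\begin{enumerate}
\item Obtain $[l,r)$ and the counters $\delta_c$ from Lemma~\ref{lem:rewind}. Define $L$, $R$ and $F$ as above.
\item For each marked $i\in F$, add $1$ to $\delta_{X[i]}$. Let $f$ be the maximum of $\delta_c+P_c[R]-P_c[L]$ over all marked colors $c$, and let $c^*$ attain it. If no color is marked, let $f=0$.
\item Among the pairs $(a,k)$ with $L\le a<R$ and $T[a,R,k]>0$, choose one with the largest $k$, and let $W$ be segment $a$. If there is no such pair, let $W=\emptyset$.
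\item For each unmarked $i\in F\cup W$: while $X[i]$ occurs more than $f$ times in $X[i,r)$ or more than $f$ times in $X[l,i+1)$, increase $f$ by $1$ and set $c^*\leftarrow X[i]$.
\item Return $c^*$ and $f$.
\end{enumerate}
\end{algorithm}

\begin{theorem}
\label{thm:query}
For a nonempty range $A[x,y)$, Algorithm~\ref{alg:query} returns a mode and its frequency in $O(t^2)$ time.
\end{theorem}

\begin{proof}
The frequency of $c$ in the core is $P_c[R]-P_c[L]$. Hence, by Lemma~\ref{lem:rewind}, step~2 computes the exact frequency in $A[x,y)$ of every marked color. An unmarked color has the same frequency in $A[x,y)$ as in $X[l,r)$, so step~4 preserves the fact that $c^*$ occurs at least $f$ times in $A[x,y)$. It remains to show that the final value of $f$ is at least the frequency $g$ of any unmarked color $c$ that occurs in $X[l,r)$.

Suppose $c$ occurs in the fringe. Then its first or its last occurrence in $[l,r)$ is an index $i\in F$, and $c$ occurs $g$ times in $X[i,r)$ or in $X[l,i+1)$, respectively. Once step~4 has processed $i$, we have $f\ge g$.

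Otherwise all $g$ occurrences lie in the core. The first of them is counted in $T[a',R,g]$, where $a'$ is its segment and $L\le a'<R$. Step~3 therefore chooses some $k\ge g$. By the definition of $T$, the segment $W$ contains an unmarked index $i$ whose color occurs $k$ times in $X[i,Rt^2)$, and thus at least $k$ times in $X[i,r)$. Once step~4 has processed $i$, we have $f\ge k\ge g$.

As for the running time, steps 1--3 scan the log, the marked colors, the fringe and at most $t^2$ entries of $T$, all in $O(t^2)$ time. Step~4 visits fewer than $3t^2$ indices, and each test takes constant time by Lemma~\ref{lem:test}. A successful test increases $f$ to a value that is at most $t$, because an unmarked color occurs at most $t$ times in $X$. So there are at most $t$ successful tests in total, and one failed test per index.
\end{proof}

\section{Update Operation}
\label{sec:update}

\begin{algorithm}[H]
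\caption{Insertion ($\sigma=1$) or Deletion ($\sigma=-1$) at Index $p$}
\label{alg:update}
\begin{enumerate}
\item Perform the update in the tree that holds $A$, and let $c$ be the color inserted or deleted. Look up the record of $c$. If it has none, create one with $D_c$ empty.
\item If $c$ is unmarked, compute and store $P_c$, subtract the contribution of $c$ from $T$, and mark $c$.
\item Append $(p,c,\sigma)$ to the log.
\end{enumerate}
\end{algorithm}

\begin{theorem}
\label{thm:update}
Algorithm~\ref{alg:update} maintains the structure in $O(t^2)$ time.
\end{theorem}

\begin{proof}
Items 1--3 of the structure depend only on $X$ and on the set of marked colors. The only possible change to either is that $c$ becomes marked, and step~2 accounts for this. An unmarked color occurs at most $t$ times in $X$, so step~2 takes $O(t^2)$ time by Lemma~\ref{lem:tally}. Steps 1 and~3 consist of two operations on trees of size $O(t^3)$ and one append.
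\end{proof}

\section{Rebuilding}
\label{sec:rebuild}

A build costs $O(t^4)$ and lasts for $\Theta(t^2)$ updates, which already gives Theorem~\ref{thm:main} with amortized update time. To obtain worst-case bounds, we let two copies of the structure take turns.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide the updates into \emph{phases}. A phase that begins with an array of length $m$ consists of $2t^2$ updates, where $t=\lfloor m^{1/3}\rfloor+1$. We keep an \emph{active} copy and a \emph{standby} copy, and both represent the current array at the start of every phase. Initially both are built by Lemma~\ref{lem:build}, in $O(n^{4/3})$ time.

During a phase, the active copy answers all queries and performs all updates. Each update is also placed in a queue for the standby copy, which proceeds as follows.
\begin{itemize}
\item Over the first $t^2$ updates it is rebuilt from its own tree, which still holds the array from the start of the phase. By Lemma~\ref{lem:build}, $O(t^2)$ steps of work per update suffice. Its old contents are then discarded.
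\item With each of the last $t^2$ updates it performs the two oldest updates in the queue. These are always available, since $2j\le t^2+j$ for $j\le t^2$.
\end{itemize}
At the end of the phase the queue is empty and both copies are up to date. They then exchange roles.

A copy built with parameter $t$ receives the updates of that phase and of at most one more. The next phase begins with length at most $m+2t^2<(t+1)^3$, so its parameter is at most $t+1\le2t$. The copy thus receives at most $2t^2+8t^2=10t^2$ updates, as assumed in Section~\ref{sec:setup}.

From the start of its construction until it is discarded, a copy exists for at most three phases, and so for $O(t^2)$ updates. Since $m\ge(t-1)^3$, the current length $n$ is at least $t^3-O(t^2)$ throughout this time, which gives $t^3=O(n+1)$. By Theorems~\ref{thm:query} and~\ref{thm:update}, every operation, including its share of the background work, therefore takes $O(n^{2/3})$ worst-case time. At any moment we store the queue and at most three structures: the active copy and the old and new versions of the standby copy. By Lemma~\ref{lem:space} these occupy $O(n)$ space.
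\end{proof}

\end{document}
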